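# Complete linkage has approximation ratio (1+o(1))k

Claude

*Autonomous unpublished manuscript*

## Abstract

Complete linkage is the standard greedy algorithm for hierarchical clustering under the diameter objective. Its worst-case approximation ratio for k clusters in general metric spaces was known to lie between Ω(k) and O(k^{1.30}). We prove that it is (1+o(1))k. We also prove that every cluster in its k-clustering has diameter at most an absolute constant times the optimal *sum* of k diameters. This improves the known bound relative to the optimal average diameter from k^{1.59} to the tight O(k).

The proof works with the dendrogram. We count the clusters of this static object instead of following the merges.

## 1. Introduction

Let (X,d) be a finite metric space. *Complete linkage* starts with singletons and repeatedly merges two clusters A, B that minimize max{d(a,b) : a∈A, b∈B}. Ties are broken arbitrarily.

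For 1 ≤ k < |X|, let CL(k) be the largest cluster diameter when k clusters remain. Let OPT(k) be the least possible maximum diameter of a partition of X into k parts, and OPT_av(k) the least possible average diameter. Let ρ(k) be the supremum of CL(k)/OPT(k) over all spaces and all runs.

### Previous results

- Dasgupta and Long [5] proved ρ(k) = Ω(log k) and asked whether this is the right order.
- Arutyunova, Großwendt, Röglin, Schmidt and Wargalla [2] proved ρ(k) = Ω(k). They also proved ρ(k) = O(k²), improved to O(k^{log₂3}) in the journal version.
- Dasgupta and Laber [4] proved ρ(k) ≤ k^{1.30} for k > 4. They also proved CL(k) ≤ k^{log₂3}·OPT_av(k), where log₂3 ≈ 1.59.

To our knowledge, the bounds of [4] are the best previously known. Better bounds hold in Euclidean spaces of fixed dimension, with constants depending on the dimension [1, 7].

### New results

**Theorem A.** ρ(k) = (1+o(1))k as k → ∞.

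**Theorem B.** There is an absolute constant C such that CL(k) ≤ C·k·OPT_av(k) for every finite metric space, every k and every run.

The upper bounds are new. The linear lower bound is due to [2]. For completeness, Section 7 gives a short instance showing ρ(k) ≥ k. It also shows that Theorem B is tight up to the value of C.

Our constant C is large, and our estimate of the o(1) term decays slowly. We do not determine whether ρ(k) = k exactly.

### Approach

Fluck [6], building on the equivalence of dendrograms and ultrametrics [3], showed that the non-singleton clusters of any dendrogram are the tangles of a maximum-submodular connectivity function. She does not consider approximation ratios, and she notes that no description of this function in terms of the metric is known for complete linkage.

For our bounds, no such description is needed. Two inequalities relating the dendrogram to the metric suffice, and both survive restriction to a union of clusters (in her language, one side of a low-order separation). The quantitative estimates are proved here from scratch.

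As in [2, 4], we measure a cluster by the sets of a reference cover that it meets. Call a cluster *light* at time t if these sets have total weight slightly less than t. The proof has three main steps.

1. A minimal light cluster has diameter noticeably less than t. At every scale, the ends of its nearly longest pairs lie in boundedly many balls (Section 3).
2. Minimal light clusters therefore have short codes. Two of them with the same code would already have been merged, so there are only O(k) of them (Section 4).
3. Two further counting arguments reduce the number of surviving clusters from O(k) to k (Sections 5 and 6).

## 2. Hierarchies

The *height* of a merge is the linkage value at which it occurs. A merge never decreases the linkage value to a third cluster, so heights are nondecreasing. By induction, the height of a merge equals the diameter of the cluster it creates.

Let H_t be the partition after all merges of height at most t. Then:

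- **(H1)** Every block of H_t has diameter at most t.
- **(H2)** For distinct A, A′ ∈ H_t there are a∈A and a′∈A′ with d(a,a′) > t.

In the language of [6], let u(x,y) be the first time at which x and y share a block, and put

κ(Y) = max{e^{−u(x,y)} : x∈Y, y∉Y}, with κ(∅) = κ(X) = 0.

This function is maximum-submodular. The sets with κ(Y) < e^{−t} form a Boolean algebra whose atoms are the blocks of H_t. The non-singleton atoms correspond to the κ-tangles of order e^{−t}. Conditions (H1) and (H2) say that a nonempty member of this algebra is an atom exactly when its diameter is at most t. Our task is to bound the number of atoms.

**Definition.** A *T-hierarchy* on a finite metric space X is a family (H_t), 0 ≤ t ≤ T, of partitions of X that coarsens as t grows, is right-continuous in t, and satisfies (H1) and (H2). The blocks of H_T are called *final*. We write [x]_t for the block of H_t containing x.

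The restriction of a T-hierarchy to a union of final blocks is again a T-hierarchy. For a run of complete linkage, |H_T| ≤ k implies CL(k) ≤ T.

We will use the following form of (H2):

- **(H2′)** If A∈H_t and A′∈H_{t′} are disjoint and t ≤ t′, then d(a,a′) > t for some a∈A and a′∈A′.

To see this, apply (H2) to A and any block of H_t inside A′.

Throughout, Ball(x,R) denotes the closed ball of radius R about x.

## 3. Critical blocks

Fix a T-hierarchy and a number δ with 0 < δ ≤ 1/4.

A *weighted cover* is a finite indexed family of nonempty sets, called *pieces*, that covers X. Each piece P has a weight w(P) > 0 with w(P) ≥ diam P. For A ⊆ X, define:

- supp(A), the family of pieces that meet A;
- m(A), the total weight of those pieces;
- hull(A), their union.

A *gauge* is a concave, continuously differentiable function φ on [0,∞) with φ(0) = 0 and 1/2 ≤ φ′ ≤ 1−δ. Put

$$g(t)=\frac t8\,\min\{\delta,\ \varphi'(t/4)-\varphi'(3t/4)\},\qquad \theta(t)=\frac{\delta\, g(t)}2 .$$

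For x ∈ [t/4, 3t/4], concavity gives

$$\varphi(x)+\varphi(t-x)-\varphi(t)\ \ge\ \int_0^{t/4}\big(\varphi'(s)-\varphi'(s+3t/4)\big)\,ds\ \ge\ g(t). \tag{1}$$

Fix a weighted cover and a gauge. A pair (A,t) with A∈H_t is *light* if m(A) ≤ φ(t). It is *critical* if it is light and

$$m([a]_r)>\varphi(r)\qquad\text{for all } a\in A \text{ and } 0\le r<t. \tag{2}$$

Light pairs have t > 0, since weights are positive. We record two further facts.

*Every light pair (A,t) contains a critical pair* (B,r), meaning that B ⊆ A and r ≤ t. Indeed, the function r ↦ min_{a∈A} m([a]_r) − φ(r) is right-continuous, so there is a least r at which it is nonpositive.

*Distinct critical pairs have disjoint blocks.* If the blocks of critical pairs (A,t) and (A′,t′) meet and t ≤ t′, then A ⊆ A′. Condition (2) for (A′,t′) forces t = t′, and hence A = A′.

We call the block of a critical pair a *critical block*.

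**Lemma 1 (gap).** Let (A,t) be critical, and let a∈A, P∈supp(A) and z∈P. Then:

(i) d(a,z) ≤ t − δw(P);

(ii) d(a,z) ≤ t − θ(t).

*Proof.* (i) Let τ ≤ t be the first time at which [a]_τ meets P, and write w = w(P). We claim that m([a]_τ) ≥ φ(τ) + w. This is clear if τ = 0. Otherwise, (2) gives m([a]_τ) ≥ m([a]_r) + w > φ(r) + w for every r < τ, and we let r tend to τ.

Since φ′ ≤ 1−δ, it follows that

$$\varphi(\tau+(1+\delta)w)\ \le\ \varphi(\tau)+w\ \le\ m([a]_\tau). \tag{3}$$

The right side is at most m(A) ≤ φ(t), so τ + (1+δ)w ≤ t. Hence d(a,z) ≤ τ + w ≤ t − δw.

(ii) We first show that d(a,b) ≤ t − g(t) for every b∈A.

Let B = [a]_{t/2}. Let y ≤ t be the first time at which supp([b]_y) and supp(B) have a common piece, and let Q be such a piece. Let τ ≤ t/2 now denote the first time at which [a]_τ meets Q. Put

x = max{t/2, τ + (1+δ)w(Q)}.

By (2), and by (3) applied to Q, we have m(B) ≥ φ(x). For r < y the supports of B and [b]_r are disjoint, so m(B) + φ(r) ≤ m(A). Letting r tend to y, or directly if y = 0, we obtain

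$$\varphi(x)+\varphi(y)\le\varphi(t). \tag{4}$$

The triangle inequality through Q gives

d(a,b) ≤ τ + w(Q) + y ≤ x + y − δw(Q).

There are two cases.

- If w(Q) ≥ t/8, then (4) and the subadditivity of φ give x + y ≤ t. So d(a,b) ≤ t − δt/8 ≤ t − g(t).
- If w(Q) < t/8, then t/2 ≤ x ≤ 3t/4. By (1) and (4), φ(y) ≤ φ(t−x) − g(t). Since 0 < φ′ ≤ 1, we get y ≤ t − x − g(t). So again d(a,b) ≤ t − g(t).

Now consider z. If w(P) ≥ g(t)/2, then (ii) follows from (i). Otherwise choose b∈A∩P. Then d(a,z) ≤ t − g(t) + g(t)/2 ≤ t − θ(t). ∎

For a critical pair (A,t) and h > 0, define its set of *h-ends*:

E_h(A) = {a∈A : d(a,z) > t − h for some z∈hull(A)}.

By Lemma 1(ii), this set is empty when h ≤ θ(t).

**Lemma 2 (few ends).** E_h(A) can be covered by O_δ(1) balls of radius O_δ(h). The implied constants depend only on δ.

*Proof.* Put σ = 2h/δ and β = 3σ/δ. If t ≤ σ + 3β, then one ball of radius σ + 3β covers A. So assume t > σ + 3β.

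Call a pair a, b ∈ A *long* if d(a,b) > t − σ. Let U be the set of points that belong to long pairs.

We have E_h(A) ⊆ U. Indeed, suppose d(a,z) > t − h with z∈P∈supp(A). Lemma 1(i) gives w(P) < h/δ. So any b∈A∩P satisfies d(a,b) > t − h − h/δ ≥ t − σ.

Next,

$$\operatorname{hull}([a]_\sigma)\subseteq \operatorname{Ball}(a,\beta)\qquad\text{for every }a\in U. \tag{5}$$

To see this, let a, b be a long pair, and let a piece P meet [a]_σ in a point z. Then d(b,z) > t − 2σ, so w(P) < 2σ/δ by Lemma 1(i). Thus P lies within distance σ + 2σ/δ ≤ β of a.

*Claim.* Let 0 < R ≤ t, and let B ⊆ A be a block of H_{t−R}. Then {a∈U : d(a,B) > β} is covered by at most 2R/σ balls of radius 2β centered in A.

To prove the claim, take a maximal family a₁,…,a_p in this set with pairwise distances greater than 2β. By (5), the supports of B, [a₁]_σ, …, [a_p]_σ are pairwise disjoint. Hence (2) gives

φ(t−R) + pφ(σ) ≤ m(A) ≤ φ(t).

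Since 1/2 ≤ φ′ ≤ 1, we get pσ/2 ≤ R. By maximality, the balls Ball(a_i, 2β) cover the set. This proves the claim.

Apply the claim with R = σ + 2β and any such block B. The two points of a long pair cannot both be within β of B, because diam B + 2β ≤ t − σ. So there is a set V ⊆ A of size O_δ(1) such that every long pair has a point within 2β of V.

It remains to cover, for each v∈V, the points a that form a long pair with some point of Ball(v,2β). Such a point satisfies d(a,v) > t − σ − 2β. Put R = σ + 3β and B = [v]_{t−R}. Then

d(a,B) ≥ d(a,v) − (t−R) > β.

So the claim covers these points by O_δ(1) further balls of radius 2β. ∎

## 4. Counting critical blocks

We now make specific choices. The *standard gauge* is defined by φ(0) = 0 and

$$\varphi'(r)=1-2\delta+\frac{\delta}{\ln(e+r)} .$$

A *minimal cover* is a cover of X that minimizes W = Σ_P w(P), where w(P) = max{1, diam P}. Throughout this section we use the standard gauge and a minimal cover.

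Minimality yields an upper density bound, by an exchange argument familiar from the theory of Hausdorff content.

**Lemma 3.** Among the pieces that meet a ball of radius R, all but the two heaviest have total weight at most 2R.

*Proof.* We may assume there are at least three such pieces. Let w₁, w₂ be the two largest weights. The union of all these pieces has diameter at most 2R + w₁ + w₂, and this number is at least 1. Replacing the pieces by their union cannot decrease W. So their total weight is at most 2R + w₁ + w₂. ∎

For 0 < r ≤ T, let G_r = {x∈X : m([x]_r) > φ(r)}.

**Lemma 4 (labels).** There is a labeling c_r of G_r with the following properties.

- **(L1)** It uses at most 2W/r labels.
- **(L2)** If c_r(x) = c_r(y), then d(y, hull([x]_r)) ≤ 8r.
- **(L3)** At most 22 + 4R/r labels occur in any ball of radius R.

*Proof.* If [x]_r meets a piece of weight at least r, label x by one such piece.

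Every other point x∈G_r satisfies hull([x]_r) ⊆ Ball(x,2r). Among these other points, choose a maximal set N with pairwise distances greater than 4r. Label each of the other points by a point of N within distance 4r. Property (L2) is immediate for both kinds of label.

Let a piece used as a label *own* itself, and let v∈N own the pieces in supp([v]_r). Distinct labels own disjoint families of pieces. Each label owns weight at least r/2, since φ(r) ≥ r/2. This gives (L1).

If a label occurs in Ball(x,R), then all the pieces it owns meet Ball(x,R+5r). By Lemma 3, the number of such labels is at most 2 + 2(R+5r)/(r/2) = 22 + 4R/r. ∎

**Proposition 5.** There are at most K·W critical blocks, where K = K(δ) > 0 depends only on δ.

*Proof.* A critical pair (A,t) satisfies 1 ≤ m(A) ≤ φ(t) ≤ t. Fix an integer j ≥ 0 with Δ = 2^j ≤ T. We count the critical pairs with Δ ≤ t < 2Δ.

For the standard gauge,

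$$\varphi'(t/4)-\varphi'(3t/4)=\delta\,\frac{\ln\frac{e+3t/4}{e+t/4}}{\ln(e+t/4)\,\ln(e+3t/4)} .$$

For t ≥ 1, the logarithm in the numerator is bounded below by a positive absolute constant. Hence, in our range,

θ(t) ≥ cδ²Δ/(j+1)²

for some absolute constant c > 0.

Put r_i = Δ/2^i. Let I be the least positive integer with 10r_I ≤ cδ²Δ/(j+1)². Then 2^I = O_δ((j+1)²). Every critical pair (A,t) in our range satisfies

$$E_{10r_I}(A)=\varnothing. \tag{6}$$

It also satisfies A ⊆ G_{r_i} for all i ≥ 1, by (2).

Choose a point a_A in each such block A. The *code* of (A,t) consists of:

1. the label c_{r₁}(a_A), called the *anchor*;
2. the integer ⌊(t−Δ)/r_I⌋;
3. the label sets c_{r_i}(E_{20r_i}(A)), for i = 1,…,I.

*Distinct pairs have distinct codes.* Suppose that distinct critical pairs (A,t) and (A′,t′) have the same code, with t ≤ t′. Then t′ − t < r_I. By (H2′), there are a∈A and a′∈A′ with d(a,a′) > t. We show by induction that

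$$a\in E_{20r_i}(A)\quad\text{and}\quad a'\in E_{20r_i}(A')\qquad (1\le i\le I+1). \tag{7}$$

For i = 1 this holds because 20r₁ = 10Δ > t′.

Suppose (7) holds for some i ≤ I. Since the codes agree, a′ has the same c_{r_i}-label as some b∈A. By (L2), there is a point z∈hull([b]_{r_i}) ⊆ hull(A) with d(a′,z) ≤ 8r_i. Thus

d(a,z) > t − 8r_i.

Symmetrically, some z′∈hull(A′) satisfies

d(a′,z′) > t − 8r_i > t′ − 9r_i.

Since 20r_{i+1} = 10r_i, this proves (7) for i+1. The case i = I+1 contradicts (6).

*There are few codes.* By (L1), there are at most 4W/Δ anchors. The second entry takes at most 2^I values.

Fix an anchor and one block A₀ having it. For any block A with this anchor, (L2) gives d(a_A, hull(A₀)) ≤ 4Δ. By Lemma 1, hull(A₀) ⊆ Ball(a_{A₀}, 2Δ). Since diam A < 2Δ, we conclude that A ⊆ Ball(a_{A₀}, 8Δ).

By (L3), at most 22 + 32·2^I labels of c_{r_i} occur in this ball, for each i ≤ I. By Lemma 2 and (L3), each label set in the code has size at most some p = p(δ). The number of codes is therefore at most

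$$\frac{4W}{\Delta}\cdot 2^I\cdot(23+32\cdot2^I)^{pI}\ \le\ W\,2^{-j}\exp\!\big(O_\delta(\ln^2(j+2))\big).$$

The sum of these bounds over all j ≥ 0 is O_δ(W). ∎

**Corollary 6.** There is an absolute constant K₀ with the following property. If X is covered by at most n sets with total diameter at most D, where D > 0, then every T-hierarchy on X with T ≥ 4D satisfies |H_T| ≤ K₀n.

*Proof.* Rescale distances and times so that D = n, and take δ = 1/4. A minimal cover has weight W ≤ n + D = 2n. Every final block F is light, since

m(F) ≤ 2n ≤ T/2 ≤ φ(T).

So every final block contains a critical block. Proposition 5 gives the result with K₀ = 2K(1/4). ∎

## 5. Proof of Theorem B

Suppose that a T-hierarchy has more than n final blocks, while X is covered by sets O₁,…,O_n.

If some O_i meets at most one final block, delete O_i from the cover. Delete that final block, if there is one, from X. Then restrict the hierarchy and the other covering sets to what remains. The remaining sets cover the remaining space, their diameters have not increased, and there are still more final blocks than covering sets.

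Repeating this step gives a nonempty *reduced instance*. In it, there are more final blocks than covering sets, and every covering set meets at least two final blocks.

**Lemma 7.** In a reduced instance, let x lie in a covering set of diameter at most s, where s > 0. Let L be a positive integer with 8^L s ≤ T. Then Ball(x, 2·8^L s) contains L points with pairwise distances greater than s.

*Proof.* Let 1 ≤ i ≤ L and t = 8^i s. The given covering set meets two distinct blocks of H_t. By (H2), their union contains a point y_i with d(x,y_i) > t/2. By (H1), d(x,y_i) ≤ s + t ≤ 2t. For i < i′, it follows that

d(y_i, y_{i′}) > 4·8^i s − 2·8^i s > s. ∎

**Proposition 8.** There is an absolute constant C with the following property. If X is covered by n sets with total diameter at most D, where D > 0, then every T-hierarchy on X with T ≥ CD satisfies |H_T| ≤ n.

*Proof.* Put L = ⌈2K₀⌉ and C = 100·L·8^L. If there is a counterexample, there is a reduced one. In a reduced counterexample with n covering sets, put

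s = LD/n and R = 2·8^L s.

Note that 8^L s ≤ T.

Call a covering set *large* if its diameter exceeds s, and *small* otherwise. There are at most n/L large sets. Among the points at distance more than R from every large set, choose a maximal set N with pairwise distances greater than 3R.

Each x∈N lies in a small set, so Lemma 7 gives L points in Ball(x,R). None of them lies in a large set. The L|N| points obtained in this way are pairwise more than s apart, so they lie in distinct small sets. Thus |N| ≤ n/L.

The R-neighborhoods of the large sets, together with the balls Ball(x,3R) for x∈N, cover X. This cover has at most 2n/L members. Its total diameter is at most

D + (2R + 6R)·n/L = (1 + 16·8^L)D ≤ T/4.

Corollary 6 gives |H_T| ≤ 2K₀n/L ≤ n, a contradiction. ∎

Theorem B follows by applying Proposition 8 to a k-partition of least average diameter, with D = k·OPT_av(k) and T = CD.

## 6. The upper bound in Theorem A

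By Proposition 5, a typical final block contains only boundedly many critical blocks. We compensate for these by adding a little weight to each of them, and then apply Lemma 1 a second time.

**Proposition 9.** For every ε∈(0,1] there is k₀ with the following property. If k ≥ k₀, the space X is covered by k sets of diameter at most 1, and T = (1+ε)k, then every T-hierarchy on X satisfies |H_T| ≤ k.

*Proof.* Suppose not, and pass to a reduced instance. It has n ≤ k covering sets of diameter at most 1, and more than n final blocks. Proposition 8 with D = n gives T < Cn. So there are more than k/C final blocks.

Put δ = ε/8. Take the standard gauge φ and a minimal cover of the reduced space. Its weight satisfies W ≤ n ≤ k. The words *light* and *critical* refer to these choices. By Proposition 5, there are at most Kk critical blocks.

**Step 1: constants.** Put q = ⌈2KC⌉ and η = δ/q. Define a second gauge ψ by ψ(0) = 0 and

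ψ′(r) = 1 − 3δ + δe^{−r/k}.

This is a gauge because δ ≤ 1/8, and it satisfies ψ ≤ φ. Its gap function from Section 3 is

$$\theta_\psi(t)=\frac{\delta^2t}{16}\big(e^{-t/(4k)}-e^{-3t/(4k)}\big).$$

The quotient θ_ψ(t)/k is a positive continuous function of t/k for t > 0. Hence there is γ∈(0,η], depending only on ε, such that

$$\theta_\psi(t)\ge\gamma k\qquad(\eta k\le t\le 2k). \tag{8}$$

Put t_i = 4^{i−q−1}γk for i = 0,…,q. In particular, t_q = γk/4.

**Step 2: many final blocks are good.** For 1 ≤ i ≤ q, call a block of H_{t_i} *short* if its diameter is at most t_i/4 = t_{i−1}. Call a final block *good* if it contains at most q critical blocks and no short block of any of H_{t₁},…,H_{t_q}.

Let L be the largest integer with 2·8^L ≤ t₀/2. For fixed ε, L tends to infinity with k. We take k large enough that L ≥ 4Cq. Then also t₀ > 1.

Fix i, and choose one point in each short block of H_{t_i}. By (H2), the chosen points are pairwise more than t_i/2 apart. The balls of radius t_i/8 ≥ t₀/2 about them are therefore pairwise more than t_i/4 > 1 apart.

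By Lemma 7 with s = 1, each of these balls contains L points that are pairwise more than 1 apart. All these points lie in distinct covering sets. So H_{t_i} has at most k/L short blocks.

Thus at most qk/L ≤ k/(4C) final blocks contain a short block. At most Kk/q ≤ k/(2C) final blocks contain more than q critical blocks. Hence at least k/(4C) final blocks are good.

**Step 3: boundedly many labels.** Let F be good. For 1 ≤ i ≤ q, every block of H_{t_i} in F has diameter greater than t_{i−1}, so it contains at least two blocks of H_{t_{i−1}}. Hence every block of H_{t_q} in F contains at least 2^q > q blocks of H_{t₀}.

At most q blocks of H_{t₀} in F are light at time t₀, since each light one contains a critical block. So for each x∈F we can choose a point x* ∈ [x]_{t_q} ∩ G_{t₀}. Define

ℓ(x) = c_{t₀}(x*).

This labels all points of all good final blocks. By (L1), the number of labels is at most M = 2·4^{q+1}/γ, which does not depend on k.

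By (H1) and (L2), if ℓ(x) = ℓ(y), then

$$d\big(y,\operatorname{hull}([x]_{t_q})\big)\ \le\ t_q+8t_0\ \le\ 3t_q\ <\ \gamma k. \tag{9}$$

**Step 4: adding weight.** In each critical block choose one point, and add its singleton to the minimal cover as a new piece of weight ηk. The result is a weighted cover with the same hulls as before. Write m⁺ for its function m. Call a pair *⁺critical* if it is critical for this cover and the gauge ψ.

Every good final block F satisfies

m⁺(F) ≤ k + qηk = (1+δ)k ≤ (1−3δ)(1+8δ)k ≤ ψ(T).

So F contains a ⁺critical pair (A_F, s_F).

We have m(A_F) ≤ m⁺(A_F) ≤ ψ(s_F) ≤ φ(s_F). Thus (A_F, s_F) is light in the original sense. Consequently A_F contains an original critical block, and with it one of the new pieces. It follows that

ηk ≤ m⁺(A_F) ≤ ψ(s_F) ≤ s_F ≤ 2k.

Lemma 1 holds for every weighted cover and every gauge. Together with (8), it gives

$$d(a,z)\le s_F-\gamma k\qquad(a\in A_F,\ z\in\operatorname{hull}(A_F)). \tag{10}$$

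**Step 5: the contradiction.** Take k so large that k/(4C) > 2^M. Then two distinct good final blocks F and F′ have equal label sets ℓ(A_F) = ℓ(A_{F′}). Assume s_F ≤ s_{F′}.

By (H2′), there are a∈A_F and a′∈A_{F′} with d(a,a′) > s_F. Choose b∈A_F with ℓ(b) = ℓ(a′). Since t_q ≤ ηk ≤ s_F, we have [b]_{t_q} ⊆ A_F. By (9), some z∈hull(A_F) satisfies d(a′,z) < γk.

Then d(a,z) > s_F − γk, which contradicts (10). ∎

After scaling so that OPT(k) = 1, Proposition 9 gives ρ(k) ≤ (1+ε)k for all k ≥ k₀(ε).

## 7. The matching lower bound

The following instance follows the layered idea of [2].

Take k+1 disjoint copies of the hypercube graph on {0,1}^{k−1}. Add an edge between any two distinct vertices of equal Hamming weight, whether or not they lie in the same copy. Let d be the shortest-path metric. The k weight classes are cliques, so OPT(k) = 1 and OPT_av(k) ≤ 1.

For t = 0,…,k−1, let Π_t be the partition into the t-dimensional subcubes obtained by fixing the copy and the first k−1−t coordinates. Each block of Π_t has diameter at most t.

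We claim that distinct blocks A, A′ ∈ Π_t have linkage value at least t+1. Let their fixed prefixes have weights p ≤ p′. Let x∈A have all free coordinates equal to 0, and let y∈A′ have all free coordinates equal to 1. These points have weights p and p′+t.

Each edge changes the weight by at most 1. So a path of length at most t from x to y requires p = p′, and it must consist entirely of weight-increasing cube edges. Then x and y lie in the same copy, and x ≤ y coordinatewise. Since the two prefixes have equal weight, they are equal, so A = A′. This proves the claim.

Starting from Π_t with t ≤ k−2, complete linkage may therefore merge all sibling subcubes, each at the minimum available height t+1, and reach Π_{t+1}. The partition Π_{k−1} has k+1 blocks, and the next merge has height at least k. Hence CL(k) ≥ k for this run.

This gives ρ(k) ≥ k and completes the proof of Theorem A. It also shows that the factor k in Theorem B is necessary. ∎

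**Comparison with single linkage.** Take a path on 2k vertices, and add k−1 vertices that form a clique together with its first two vertices. In the graph metric, OPT(k) = 1. Single linkage may merge the whole path first, leaving k clusters, one of which has diameter 2k−1. By Theorem A, the worst-case ratio of complete linkage is therefore asymptotically at most half that of single linkage.
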